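\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Claim}[Thm]{Claim}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Que}[Thm]{Question}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\begin{abstract}
An embedding of a graph in the 3-sphere is $k$-free if its complement has free fundamental group after the removal of any $k$ or fewer edges. Thompson's freeness index is the largest $k$ for which such an embedding exists. We prove that the freeness index tends to infinity with the cyclic edge-connectivity, uniformly over all graphs. Thus only small edge cuts that separate cycles can keep the index small. We also prove a lower bound that is linear in the ordinary edge-connectivity, and we show that the complete graph $K_n$ has freeness index exactly $3n-10$ for all $n\ge 6$.
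\end{abstract}

\title{Highly Connected Graphs Have Large Freeness Index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{intro}

Call a graph in $S^3$ {\em free} if the fundamental group of its complement is free. Scharlemann and Thompson \cite{ST} showed that an embedded planar graph is unknotted exactly when all of its subgraphs are free. Robertson, Seymour and Thomas \cite{RST} showed that a graph has an embedding with all subgraphs free exactly when it has a linkless embedding. For the remaining graphs, Thompson \cite{T} asked how many edge deletions freeness can be made to survive, and called this number the {\em freeness index}. She proved that it is at least 1 for every graph, at least 2 for cubic graphs with an orientable cycle double cover, and at least 3 for Hamiltonian graphs. She also computed the values 8 for $K_6$ and 4 for the Petersen graph.

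Her surface construction gives a large index when the graph lies on an orientable surface and meets every essential curve many times. Such surfaces are hard to find. The cycle double cover conjecture is now a theorem (see \cite{O}), but to our knowledge its orientable form, which for a cubic graph asks for only two intersections, is still open.

We show that connectivity alone is enough. Our results are these.

\begin{enumerate}
\item For every $k$ there is a $\kappa$ such that every connected, cyclically $\kappa$-edge-connected graph has freeness index at least $k$ (Theorem \ref{main}). For cubic graphs, $\kappa$ can be taken exponential in $k$ (Theorem \ref{cubic}).
\item Every $\lambda$-edge-connected graph has freeness index at least $\lfloor\lambda/2\rfloor-1$ (Theorem \ref{edge}).
\item For $n\ge6$, the freeness index of $K_n$ is $3n-10$ (Theorem \ref{complete}).
\end{enumerate}

The first is the main result. It applies to graphs that are knotted and linked in every embedding, since cubic graphs of large girth have large complete minors \cite{Th,CG}. The third shows that the second has the right order of growth.

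The proof of the main result removes $k+1$ sparse trees from a cubic graph and puts the rest on a Heegaard surface. The faces may be very long and may touch themselves. However, each tree is attached to each face at short intervals, and it can be positioned so that it closes up short arcs of the faces into boundaries of disks in the complement. After $k$ edges are deleted, one tree is still intact, and its disks let us put edges back one at a time without affecting freeness. To find the trees we use a matroid selection lemma of Aharoni--Berger type \cite{AB} and the packing theorem for rigid subgraphs of Garamv\"olgyi, Jord\'an, Kir\'aly and Vill\'anyi \cite{GJKV}.

The paper is arranged as follows.

In Section \ref{tech}, we fix definitions and collect standard tools.

In Section \ref{attach}, we describe the topological construction.

In Section \ref{edgeconn}, as a first application, we prove the bound for edge-connectivity.

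In Section \ref{Kn}, we compute the index of $K_n$.

In Section \ref{select}, we prove the selection lemma, and in Section \ref{trees} we use it to find the trees.

In Section \ref{cubicsec}, we prove the main result for cubic graphs.

In Section \ref{general}, we extend it to all graphs.

In Section \ref{question}, we ask two questions.

\section{Technical details}\label{tech}

Graphs are finite and may have loops and parallel edges. Embeddings are piecewise linear. If $S$ is a set of edges, $\Gamma-S$ is obtained by removing their interiors. The {\em exterior} of a graph in $S^3$ is the complement of an open regular neighborhood.

\begin{Def}[\cite{T}]
An embedding of $\Gamma$ in $S^3$ is {\em $k$-free} if $\Gamma-S$ is free whenever $|S|\le k$. The {\em freeness index} of $\Gamma$ is the supremum of those $k$ for which $\Gamma$ has a $k$-free embedding.
\end{Def}

We thus give index $\infty$ to a graph having an embedding with all subgraphs free. By \cite{RST}, this includes every graph without two disjoint cycles.

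\begin{Def}
A {\em cut} is a partition of the vertices into two sides, and its {\em size} is the number of edges between them. It is {\em cyclic} if each side contains a cycle. A graph is {\em cyclically $\kappa$-edge-connected} if every cyclic cut has size at least $\kappa$.
\end{Def}

The fundamental group of the exterior does not change if we delete a vertex of degree one, delete a component that is a tree, or shrink each component of a subforest to a point. In particular, if $\Gamma$ has a $k$-free embedding, so does any graph obtained from $\Gamma$ by contracting a forest.

The exterior of a free graph is a connected sum of handlebodies, so the components of the graph are separated by spheres. Hence two cycles in different components of a free graph have linking number zero.

The next lemma is a form of the destabilization argument of \cite[Section 2]{T}.

\begin{Lem}\label{cancel}
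Let $f$ be an edge of a graph $\Gamma\subset S^3$. Suppose the exterior of $\Gamma$ contains a properly embedded disk whose boundary crosses a meridian of $f$ exactly once. Then $\Gamma$ is free if and only if $\Gamma-f$ is free.
\end{Lem}

\begin{proof}
The exterior of $\Gamma-f$ is obtained from that of $\Gamma$ by attaching a 2-handle along the meridian. This cancels the 1-handle whose cocore is the given disk. So the group of $\Gamma$ is the free product of $\mathbb Z$ with the group of $\Gamma-f$.
\end{proof}

\begin{Lem}\label{degree}
Let $\Gamma$ have minimum degree at least 3.
\begin{enumerate}
\item If a vertex set $X$ induces a forest and $b$ edges leave $X$, then $|X|\le b$ and the degrees in $X$ sum to at most $3b$.
\item If $\Gamma$ is cyclically $\kappa$-edge-connected and has two disjoint cycles, then the degrees on any cycle sum to at least $\kappa/2$.
\end{enumerate}
\end{Lem}

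\begin{proof}
For (1), the degree sum lies between $3|X|$ and $b+2|X|$. For (2), suppose a cycle has degree sum $\sigma<\kappa/2$. The other vertices induce a forest, which has at most $\sigma$ edges by (1). So $\Gamma$ has fewer than $\kappa$ edges, although it has a cyclic cut.
\end{proof}

\begin{Lem}\label{chop}
A tree with at least $m$ vertices and maximum degree at most $\Delta$, where $\Delta\ge 1$, can be partitioned into subtrees having between $m$ and $\Delta m$ vertices.
\end{Lem}

\begin{proof}
Delete edges as long as all components keep at least $m$ vertices. Each final component has a vertex all of whose branches have fewer than $m$ vertices.
\end{proof}

We use the Lov\'asz local lemma in the following form. See \cite{AS} for independent variables and \cite{LS} for bijections.

\begin{Lem}\label{LLL}
Consider finitely many events, each determined by some of a family of independent variables. Call two events neighbors if they share a variable. Suppose that for each event the probabilities of its neighbors, itself included, sum to at most $1/4$. Then no event occurs with probability at least $\prod_A(1-2\Pr A)>0$.

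The same holds for a uniformly random bijection, if each event prescribes some of its values, and neighbors are events involving a common element of the domain or of the range.
\end{Lem}

\section{Attaching trees to a free graph}\label{attach}

Let $\Gamma_0$ be a connected graph and let $T_1,\dots,T_r$ be trees, disjoint from $\Gamma_0$ and from each other. Form $\Gamma$ by adding edges, called {\em legs}, each joining some $T_i$ to $\Gamma_0$. The end of a leg in $\Gamma_0$ is its {\em foot}. We assume that every $T_i$ has a leg, and write $T_i^+$ for $T_i$ together with its legs.

Choose a cyclic order of the edges of $\Gamma_0$ at each vertex. This thickens $\Gamma_0$ to an orientable ribbon surface $\Sigma$. Following \cite[Section 3]{T}, cap off $\Sigma$ with disks and embed the closed surface in $S^3$ as a Heegaard surface. Then $V=\Sigma\times[-1,1]$ is a regular neighborhood of $\Gamma_0$. Its exterior $E$ consists of two handlebodies joined along disks, so $E$ is a handlebody. The cocore of each band of $\Sigma$, times $[-1,1]$, is a meridian disk of the corresponding edge. These disks cut $V$ into balls, one for each vertex.

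For each leg choose a {\em marked point} on $\partial V$ in the ball of its foot, using distinct points for distinct legs. Choose also finitely many pairwise disjoint arcs on $\partial V$, called {\em tracks}, transverse to the meridians. Each track is assigned to one tree $T_i$ and contains marked points of that tree only.

\begin{Prop}\label{pocket}
Given these choices, $\Gamma$ has an embedding with the following properties, for every edge set $S$.
\begin{enumerate}
\item If $S$ contains no edge of $\Gamma_0$, then $\Gamma-S$ is free.
\item Suppose $S$ contains no edge of $T_i^+$. Let $\alpha$ be the arc between two consecutive marked points on a track of $T_i$. Suppose $\alpha$ crosses the meridians of the edges of $S\cap\Gamma_0$ exactly once in total, at the edge $f$. Then $\Gamma-S$ is free if and only if $\Gamma-(S\setminus\{f\})$ is free.
\end{enumerate}
\end{Prop}

\begin{proof}
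Finitely many disjoint disks do not separate the connected surface $\partial V$. So we can band together thin neighborhoods of the tracks and marked points to obtain disjoint disks $\Delta_1,\dots,\Delta_r\subset\partial V$, where the interior of $\Delta_i$ contains the tracks and marked points of $T_i$. Let $B_i=\Delta_i\times[0,1]$ be a thin collar of $\Delta_i$ in $E$.

Regard $T_i^+$ as a tree with one leaf at the end of each leg. Draw it in a disk so that it meets the boundary exactly in these leaves. Choose a simple closed curve on $\partial B_i$ through the marked points of $T_i$ in the resulting cyclic order. It bounds a properly embedded disk $D_i\subset B_i$, and we place the drawing in $D_i$. Finally, extend each leg radially inside $V$ to its foot. This embeds $\Gamma$.

(1) We may discard the components of $T_i^+-S$ that do not reach $\partial B_i$. The remaining forest cuts $D_i$ into simply connected regions. Its complement in $B_i$ consists of two balls glued along these regions, and so has free fundamental group. The exterior of $\Gamma-S$ is obtained by attaching these complements to a copy of $E$, each along a disk. Its group is therefore free.

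(2) Shrinking $T_i$ to a point inside $D_i$ turns $T_i^+\cap B_i$ into the cone on the marked points. So the exterior of $T_i^+$ in $B_i$ is a product $P\times[0,1]$. Here $P\times\{0\}$ is $\partial B_i$ with small disks about the marked points removed, and the rest of the boundary of the product lies on the neighborhood of $T_i^+$.

Consider the disk $(\alpha\cap P)\times[0,1]$. Its boundary consists of $\alpha\cap P$ and an arc on the neighborhood of $T_i^+$. It therefore misses the meridians of $S\setminus\{f\}$, and the disk is properly embedded in the exterior of $\Gamma-(S\setminus\{f\})$. Its boundary crosses the meridian of $f$ once, so Lemma \ref{cancel} applies.
\end{proof}

Notice that the order of the legs along the tracks need not be related to the shape of $T_i$.

\section{Freeness index and edge-connectivity}\label{edgeconn}

\begin{Thm}\label{edge}
Given edge-disjoint spanning trees of a graph $G$, there is an embedding of $G$ in which every subgraph containing one of these trees is free. Consequently, a $\lambda$-edge-connected graph has freeness index at least $\lfloor\lambda/2\rfloor-1$.
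\end{Thm}

\begin{proof}
Let $\Gamma_0$ be a path of new edges through the vertices of $G$. Take a disjoint copy of each spanning tree, and a one-edge tree for each remaining edge of $G$. Join every vertex of these trees by a leg to the corresponding vertex of $\Gamma_0$, and call the result $\Gamma$. The legs form a forest. Contracting them and deleting the edges of $\Gamma_0$ gives $G$.

Give each spanning tree one track, running the length of $\Gamma_0$ on one side of $\Sigma$ at its own height in $\partial\Sigma\times[-1,1]$. Put all the marked points of that tree on the track. Each meridian is then crossed by an arc between consecutive marked points that crosses no other meridian.

Embed $\Gamma$ by Proposition \ref{pocket}, and let $S$ be a set of edges of $G$ that misses one of the spanning trees. Applying part (2) once for each edge of $\Gamma_0$, we find that $\Gamma-(S\cup E(\Gamma_0))$ is free if and only if $\Gamma-S$ is. The latter is free by part (1). Contracting the legs proves the first statement.

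The second follows because a $\lambda$-edge-connected graph has $\lfloor\lambda/2\rfloor$ edge-disjoint spanning trees \cite{NW,Tu}.
\end{proof}

\section{Freeness index of the complete graphs}\label{Kn}

Nicholson showed that every straight-line embedding of $K_n$ is free (see \cite{HL}). We show that one such embedding attains the freeness index. The case $n=6$ of the following theorem is in \cite{T}.

\begin{Thm}\label{complete}
For $n\ge6$, the freeness index of $K_n$ is $3n-10$.
\end{Thm}

\begin{proof}
Every embedding of $K_n$ contains two disjoint triangles with odd linking number \cite{CG,S}. Deleting the $3n-9$ edges that leave one of them puts the triangles in different components. So no embedding is $(3n-9)$-free.

For the lower bound, let $H$ be a simple graph with $n\ge1$ vertices on the moment curve $(t,t^2,t^3)$ and with straight edges. Let $\mu$ be the number of nonadjacent pairs. We prove by induction that $H$ is free if $n\le5$ or $\mu\le3n-10$. Deleting a vertex of degree at most one lowers $\mu$ by at least $n-2$, so we may assume that all degrees are at least two.

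Let $u,v$ be consecutive vertices along the curve, and let $w$ be a third vertex. No four points of the curve are coplanar, and a segment spanned by two of five points on the curve meets the triangle spanned by the others only if the two sets alternate. So the interior of the triangle $uvw$ misses every segment between vertices. By Lemma \ref{cancel}, if two sides of this triangle are present, then adding or deleting the third does not affect freeness.

Call the consecutive pair $u,v$ {\em close} if $u$ and $v$ are adjacent or have a common neighbor. For a close pair, first add $uv$ if it is missing. For each other neighbor $w$ of $v$, add $uw$ if it is missing and delete $vw$. Then delete $v$. The resulting graph $H'$ is free if and only if $H$ is. In passing to $H'$, the number $\mu$ drops by at least the number of non-neighbors of $u$, and also by at least the number of non-neighbors of $v$.

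A consecutive pair that is not close has $\deg u+\deg v\le n-2$. This is impossible for $n\le5$, so those cases follow by induction.

Let $n\ge6$, and call a vertex {\em poor} if it has at least three non-neighbors. If a close pair contains a poor vertex, induction applies to $H'$. Suppose there is no such pair. Both vertices of a consecutive pair that is not close have degree at most $n-4$, and so are poor. Hence either no vertex is poor and all consecutive pairs are close, or no consecutive pair is close.

In the first case, form $H'$ from any consecutive pair. It has no poor vertex, so it has at most $n-1\le 3(n-1)-10$ nonadjacent pairs, and induction applies.

In the second case, sum the degrees over disjoint consecutive pairs, using the bound $n-4$ for the last vertex if $n$ is odd. The sum is at most $(n^2-n-6)/2$. Thus $\mu\ge(n^2-n+6)/4>3n-10$, a contradiction.
\end{proof}

\section{Choosing a basis without conflicts}\label{select}

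A {\em conflict relation} is a symmetric relation between distinct elements of a set. The following is a weighted form of a result of Aharoni and Berger \cite{AB}. We include a proof by Haxell's alternating method \cite{H}.

\begin{Lem}\label{basis}
Let a matroid on a finite set $E$ have nonnegative weights such that, for every $X\subseteq E$, the elements outside the span of $X$ have total weight at least $\operatorname{rank}E-\operatorname{rank}X$. Suppose that the elements in conflict with any given element have total weight at most $1/2$. Then some basis contains no conflicting pair.
\end{Lem}

\begin{proof}
Suppose not, and let $I$ be a largest independent set without conflicts. Given a sequence $x_1,\dots,x_j$, let $Y_h$ be the set of elements of $I$ in conflict with $x_h$, and put $Y_{<h}=Y_1\cup\dots\cup Y_{h-1}$. Call the sequence {\em admissible} if $Y_h\neq\emptyset$ for $h<j$ and, for every $h$,
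\begin{itemize}
\item $x_h$ is outside the span of $I\setminus Y_{<h}$;
\item $x_h$ conflicts with no element of $\{x_1,\dots,x_{h-1}\}\cup Y_{<h}$.
\end{itemize}
Then no $x_h$ lies in $I$, and the sets $Y_h$ are disjoint.

If $j=0$ or $Y_j\ne\emptyset$, the sequence can be extended. Indeed, put $Y=Y_{<j+1}$. The elements outside the span of $I\setminus Y$ have weight at least $|Y|+1$, while conflicts exclude weight at most $(j+|Y|)/2\le|Y|$. So every admissible sequence extends to one whose last set $Y_j$ is empty. Choose $I$ and such a sequence with $(|Y_1|,\dots,|Y_j|)$ lexicographically least.

By maximality, $I\cup\{x_j\}$ contains a circuit, and this circuit meets $Y_{<j}$. Let $h$ be least such that the circuit contains some $y\in Y_h$. Then $I'=(I\setminus\{y\})\cup\{x_j\}$ is independent and has no conflicts. For $i\le h$, the sets $I\setminus Y_{<i}$ and $I'\setminus Y_{<i}$ have the same span. So $x_1,\dots,x_h$ is admissible for $I'$, with sets $Y_1,\dots,Y_{h-1},Y_h\setminus\{y\}$. Extending it contradicts our choice.
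\end{proof}

We apply this to two matroids. For the graphic matroid of a disjoint union of connected graphs, the first hypothesis holds if in each of these graphs every cut with nonempty sides has weight at least 2. The lemma then gives a spanning tree of each, with no conflicts among all the chosen edges.

The second is the generic $t$-dimensional rigidity matroid. We need only three facts about it, for graphs with more than $t$ vertices. The bases in a $t$-rigid graph are its minimal $t$-rigid spanning subgraphs. A $t$-rigid graph is $t$-vertex-connected. Finally, there is the following packing theorem.

\begin{Thm}[\cite{GJKV}]\label{rigid}
Every $10p\,t(t+1)$-vertex-connected simple graph has $p$ edge-disjoint $t$-rigid spanning subgraphs.
\end{Thm}

\begin{Lem}\label{connected}
Let $Q$ be a $20\Delta t(t+1)$-vertex-connected simple graph in which each edge conflicts with at most $\Delta$ others, where $\Delta\ge1$. Then $Q$ has a $t$-vertex-connected spanning subgraph without conflicts.
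\end{Lem}

\begin{proof}
By Theorem \ref{rigid}, the rigidity matroid of $Q$ has $2\Delta$ disjoint bases. Apply Lemma \ref{basis} with every weight equal to $1/(2\Delta)$.
\end{proof}

\section{Highly connected cubic graphs contain many dense trees}\label{trees}

We now find trees that stay apart from one another, although each of them can be reached quickly from every vertex without crossing the others.

\begin{Thm}\label{dense}
There is an absolute constant $C$ such that the following holds for all sufficiently large integers $a$. Let $\Gamma$ be a connected cubic graph that is cyclically $C^a$-edge-connected and has girth at least $C^a$. Then $\Gamma$ contains disjoint trees $T_0,\dots,T_a$, with union $T$, such that:
\begin{enumerate}
\item every path of length at most $a$ with both ends in $T$ is contained in $T$;
\item for every vertex $v$ and every $i$, there is a walk of length at most $3200a$ from $v$ to $T_i$ that meets $T$ only in a possibly empty initial segment and in its last vertex.
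\end{enumerate}
\end{Thm}

\begin{proof}
Put
\[
D=100a,\qquad R=8D,\qquad t=(a+1)2^{20R+5}.
\]
Call a quantity {\em bounded} if it is at most $2^{O(a)}$, with an absolute implied constant that does not depend on $C$. We choose $C$ last, so that $C^a$ exceeds all the bounded quantities that occur. In particular, the vertex sets of bounded size that we consider induce forests.

We first construct many separated trees of bounded size, called seeds. We discard a few so that the graph left after removing the others is still highly connected. We then color the remaining seeds and join those of each color.

\medskip
\noindent{\em Step 1: The seeds.}
Choose a maximal set of {\em roots} at pairwise distance greater than $2D$. The {\em depth} $h(v)$ of a vertex is its distance to the roots, so $h(v)\le2D$. A shortest-path forest from the roots partitions the vertices into {\em cells}. Each cell induces a tree and contains the ball of radius $D$ about its root.

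Contract the cells to obtain the {\em cell graph}. For an edge $e=uv$ between cells, let $P_e$ be the path through $e$ that joins their roots inside the two cells. Give $e$ the weight
\[
w(e)=2^{-h(u)}+2^{-h(v)}.
\]
Since $|h(u)-h(v)|\le1$, we have $w(e)\le3\cdot2^{-h(u)}$.

Let $y$ be a vertex other than a root. Sum $2^{-h(u)}$ over all edges that leave the cell of $y$ at a vertex $u$ equal to or descended from $y$. Since $\Gamma$ is cubic, induction from the leaves shows that this sum is $2^{1-h(y)}$. The corresponding sum over a whole cell is $3$. In particular,
\begin{equation}\label{load}
\sum_{e:\,y\in P_e}w(e)\le6\cdot2^{-h(y)}.
\end{equation}

Every cut of the cell graph with nonempty sides has weight at least 2. If the cut is cyclic in $\Gamma$, it has at least $C^a$ edges, each of weight at least $2^{-2D}$. Otherwise one side is a forest, and some cell on that side has at most one edge to the rest of that side. The other edges leaving this cell have weight at least $3-2^{-D}$.

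Let distinct edges $e,f$ conflict if $P_e$ and $P_f$ contain vertices, both of depth at least $D/2$, at distance at most $10a$. By \eqref{load}, the weight in conflict with any edge is at most
\[
(4D+2)\cdot2^{10a+2}\cdot6\cdot2^{-D/2}<1/2.
\]
So Lemma \ref{basis} gives a spanning tree of the cell graph without conflicts. By Lemma \ref{chop}, partition it into subtrees of bounded size, each with at least $3t$ cells. For each subtree, the union of its paths $P_e$ is a tree in $\Gamma$, which we call a {\em seed}.

Every root lies in a seed, and every seed has at least $3t$ vertices and bounded size. Distinct seeds are more than $10a$ apart. Indeed, suppose vertices on different chosen paths are within distance $10a$. One of them has depth less than $D/2$, so both lie in the same cell, and hence in the same seed.

If $P_e$ lies in a seed, then the ends of $e$ have depth at least $D$, so they lie on no other chosen path. Thus
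\begin{equation}\label{exit}
\begin{gathered}
\text{within a seed, every vertex is at distance at most $2D$}\\
\text{from a vertex of degree two in that seed.}
\end{gathered}
\end{equation}

\medskip
\noindent{\em Step 2: Discarding some seeds.}
The {\em sleeve} of a seed is the tree induced by the vertices within distance $a$ of it. A {\em gate} of a sleeve is an adjacent vertex outside it. Distinct sleeves are more than $8a$ apart. Together with the girth condition, this shows that each gate has just one neighbor in a sleeve and that no two gates are adjacent. So deleting any family of sleeves leaves a graph of minimum degree at least two in which no two vertices of degree two are adjacent. Each sleeve has at least $3t$ gates.

Let $\Gamma'$ be obtained by deleting all the sleeves. By walking towards a root, we can reach a gate from any vertex of $\Gamma'$ in at most $2D$ steps within $\Gamma'$.

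At least $2^a$ paths of length $2a$ in $\Gamma'$ start at a given vertex $v$. Prolong each by $2D$ steps without backtracking, and then walk to a nearest gate. The gates reached lie in different branches from $v$, and by the girth condition they belong to different sleeves. We have found a set $\mathcal S(v)$ of $2^a$ sleeves, each having a gate within distance $5D$ of $v$ in $\Gamma'$.

Let two edges of $\Gamma$ conflict if they have ends in sleeves that are equal or at distance at most $11D$. The number of conflicts of an edge is at most some bounded $\Delta\ge1$. Put $m=20\Delta t(t+1)$.

Every component of $\Gamma'$ contains a cycle, so it has at least $m$ vertices. By Lemma \ref{chop}, partition $\Gamma'$ into connected pieces with between $m$ and $3m$ vertices. Add each sleeve to one adjacent piece. This partitions $\Gamma$ into connected {\em blocks}, whose sizes lie between $m$ and some bounded $b$.

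Contract the blocks to obtain a graph $Q$. By the girth condition, $Q$ is simple and has minimum degree greater than $m$. It is also $m$-vertex-connected. For if fewer than $m$ vertices separated $Q$, each remaining component would have minimum degree at least two, and $\Gamma$ would have a cyclic cut of size at most $3bm$.

Lemma \ref{connected} now gives a $t$-vertex-connected spanning subgraph $Q_*$ of $Q$ without conflicts. Discard each seed whose sleeve contains an end of an edge of $Q_*$, and call the other seeds and their sleeves {\em retained}. The sleeves in $\mathcal S(v)$ are pairwise within distance $11D$, and an edge meets at most one sleeve. So at most one member of $\mathcal S(v)$ is discarded.

Let $\Gamma''$ be obtained from $\Gamma$ by deleting only the retained sleeves.

\begin{Claim}\label{cuts}
A cut of $\Gamma''$ of size less than $t$ has a side with fewer than $3t$ vertices.
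\end{Claim}

To prove this, note that each block meets $\Gamma''$ in a connected set, and that the edges of $Q_*$ lie in $\Gamma''$. For each edge of the cut, remove one block containing an end of it. What remains of $Q_*$ is connected, so the remaining blocks all lie on one side. The other side has at most $tb$ vertices, and therefore induces a forest.

Suppose a component of this forest has $x$ vertices whose degree in $\Gamma''$ is three. Then $x+2$ edges of $\Gamma''$ leave it. It has at most $2x+1$ vertices of degree two, since these are nonadjacent. So its order is less than three times the number of edges leaving it. Summing over the components proves the claim.

\medskip
\noindent{\em Step 3: Coloring the seeds.}
Color the retained seeds independently and uniformly with $0,\dots,a$, and give sleeves and gates the colors of their seeds. For $v\in\Gamma'$, the probability that some color is missing from $\mathcal S(v)$ is at most
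\[
(a+1)\exp\bigl(-(2^a-1)/(a+1)\bigr).
\]
Each such event has a bounded number of neighbors. For large $a$, Lemma \ref{LLL} gives a coloring in which every $\mathcal S(v)$ contains every color.

By \eqref{exit}, from any vertex of a discarded sleeve we can reach $\Gamma'$ through that sleeve in at most $2D+2a+1\le3D$ steps. Hence every vertex of $\Gamma''$ is within distance $R$, in $\Gamma''$, of a gate of each color.

\medskip
\noindent{\em Step 4: Joining the seeds.}
For each color $i$, take a shortest-path forest in $\Gamma''$ rooted at the gates of color $i$. It assigns to every vertex of $\Gamma''$ a seed of color $i$. Let $Q_i$ be the multigraph on these seeds that has an edge for each edge $e$ of $\Gamma''$ whose ends are assigned to different seeds. Each seed is assigned all of its own gates, so $Q_i$ is $t$-edge-connected by Claim \ref{cuts}.

An edge $e$ of $Q_i$ determines a path between two seeds, which we call a {\em connector}. From each end of $e$, it follows the forest to a gate and then takes $a+1$ steps to the seed. The connector lies within distance $2R$ of $e$, and it meets retained sleeves only in its two end segments.

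In the disjoint union of $Q_0,\dots,Q_a$, let two edges conflict if the corresponding edges of $\Gamma$ are equal or at distance at most $20R$. Each edge has at most $(a+1)2^{20R+3}=t/4$ conflicts. Apply Lemma \ref{basis} with all weights $2/t$. We obtain a spanning tree of each $Q_i$, such that all the chosen connectors are more than $16R$ apart. Let $T_i$ be the union of the retained seeds and the chosen connectors of color $i$. These are disjoint trees.

\medskip
We check (1). Two vertices of $T$ at distance at most $a$ lie in one seed, in one connector, or in a seed and a connector attached to it. In each case they lie in a connected subgraph of $T$ of bounded size. By the girth condition, this subgraph contains any path of length at most $a$ between them.

We check (2). At most one chosen connector $\gamma$ comes within distance $8R$ of $v$, and our walk will have length at most $4R=3200a$.

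If $v\in T$, we first leave $T$ in at most $2D+2$ steps. This is possible by \eqref{exit}, because $T$ is an induced subgraph and the interior vertices of connectors have degree two in $T$.

If we are now in a retained sleeve, walk directly away from its seed to distance $a$. We stay outside $T$, since $T$ meets the sleeve in a subtree containing the seed. The vertex reached is adjacent to two gates, and by (1) they are not both in $T$. So we can reach a vertex of $\Gamma''$ outside $T$.

From there take $2R$ steps in $\Gamma''$ without backtracking, starting away from $\gamma$ if $\gamma$ exists. By the girth condition, each step increases the distance to $\gamma$. Finally, walk at most $R$ steps in $\Gamma''$ to a gate of color $i$, and $a+1$ more steps to its seed. This last part is too short to return to $\gamma$, so the walk is as required.
\end{proof}

\section{Highly connected cubic graphs have $k$-free embeddings}\label{cubicsec}

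\begin{Thm}\label{cubic}
There is an absolute constant $C_1$ such that, for every $k\ge1$, every connected, cyclically $C_1^k$-edge-connected cubic graph has a $k$-free embedding.
\end{Thm}

\begin{proof}
We may assume that the graph $\Gamma$ has two disjoint cycles. By Lemma \ref{degree}, its girth is at least $C_1^k/6$. Let $a=\max(k+1,a_0)$ for a large absolute constant $a_0$, and put
\[
R_0=3200a,\qquad q=2R_0+1,\qquad L=2^{3q}.
\]
Choose $C_1$ so that Theorem \ref{dense} applies and the girth exceeds $100kL$.

Delete the vertices of $T_1,\dots,T_a$, but not those of $T_0$, and call the result $\Gamma_0$. By Theorem \ref{dense}(2), every vertex of $\Gamma_0$ is joined to $T_0$ within $\Gamma_0$. So $\Gamma_0$ is connected, and we are in the setting of Section \ref{attach}. Theorem \ref{dense} also gives the following.
\begin{itemize}
\item Each foot has one leg. The feet are exactly the vertices of degree two in $\Gamma_0$, and they are at pairwise distance at least $a-1\ge k$ in $\Gamma_0$.
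\item Every vertex of $\Gamma_0$ is within distance $R_0$, in $\Gamma_0$, of a foot of each of $T_1,\dots,T_a$.
\end{itemize}

At each vertex of $\Gamma_0$, choose a cyclic order of its three edges in $\Gamma$. This defines the ribbon surface $\Sigma$ of $\Gamma_0$, whose boundary walks we call {\em faces}. It also places each leg in one of the two corners at its foot. Faces do not backtrack, so their lengths are at least the girth.

\begin{Claim}\label{faces}
The cyclic orders can be chosen so that any $L$ consecutive corners of a face contain a leg of each of $T_1,\dots,T_a$.
\end{Claim}

To prove this, choose the orders independently and uniformly. Fix $i$, and follow a face forwards or backwards from a directed edge. For the first $L$ steps, every vertex reached is new.

At any stage there is a continuation through at most $q$ new vertices that ends at a foot of $T_i$. To find one, go $R_0+1$ steps forward, walk to a nearest such foot, and cancel any backtracking. Given the past, the face follows this continuation and has the leg in its last corner with probability at least $2^{-q}$. So it misses the legs of $T_i$ for $L/2-1$ steps with probability at most
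\[
(1-2^{-q})^{\lfloor(L/2-1)/q\rfloor}\le\exp(-2^q).
\]

For each $i$ and each directed path in $\Gamma_0$ with $L$ interior vertices, take the event that a face follows this path and meets no leg of $T_i$ at those vertices. The event depends on $L$ variables. The sum of the probabilities of the events involving a vertex $v$ is the expected number of such face segments through $v$. A segment is determined by $i$, the position of $v$ on it, and the edge by which it enters $v$. It extends at least $L/2-1$ steps in one direction from $v$. So the sum is at most $3aL\exp(-2^q)$. Since $3aL^2\exp(-2^q)\le1/4$, Lemma \ref{LLL} proves the claim.

\medskip
We now choose the tracks. Divide each face into cyclically consecutive segments having between $2L$ and $4L$ corners. For each $i$, choose in the $j$th segment two legs $p_j,p_j'$ of $T_i$, in that order. Let a track of $T_i$ run along the face from $p_j$ to $p'_{j+1}$, with the marked points of these two legs at its ends. No leg is used twice. Put each track at its own height in $\partial\Sigma\times(-1,1)$, and put the marked points of unused legs on $\Sigma\times\{1\}$.

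The tracks are disjoint, and each follows at most $8L$ edges. For every $i$, each passage of a face along an edge is followed by a track of $T_i$. Embed $\Gamma$ by Proposition \ref{pocket}.

\medskip
Let $|S|\le k$. We prove that $\Gamma-S$ is free by induction on the number of edges of $S$ in $\Gamma_0$. If there are none, this is Proposition \ref{pocket}(1).

Otherwise let $x$ be an end of such an edge, and measure distances in $\Gamma_0$. There is a $\rho\in\{0,10L,\dots,10(k-1)L\}$ such that no edge of $S\cap\Gamma_0$ has its distance from $x$ in $(\rho,\rho+10L]$. Let $Y$ be the ball of radius $\rho+10L$ about $x$ in $\Gamma_0$. It is a tree, and its leaves are the vertices at exactly that distance. Every edge of $S\cap Y$ is at distance at least $10L-1$ from the leaves. Let $m\ge1$ be the number of these edges, so that $Y-S$ has $m+1$ components.

\medskip
\noindent{\em Case 1: Every component of $Y-S$ contains a leaf of $Y$.}
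Walk once around the ribbon tree $Y$. The walk passes $2m$ times along edges of $S$. These passages divide it into $2m$ stretches, each lying in one component of $Y-S$. At least $m+1$ stretches visit a leaf, so two cyclically consecutive stretches do.

Consider the passage between them, along an edge $f\in S$. In either direction from this passage, the walk reaches a leaf before it passes along $S$ again. Until it reaches a leaf, it agrees with a face of $\Gamma_0$. So this face has no other passage along $S$ within $10L-1$ steps in either direction.

Since $a>k$, some $T_i^+$ with $1\le i\le a$ has no edge in $S$. A track of $T_i$ following our passage crosses the meridians of $S\cap\Gamma_0$ exactly once, at $f$. By Proposition \ref{pocket}(2) and induction, $\Gamma-S$ is free.

\medskip
\noindent{\em Case 2: Some component $X$ of $Y-S$ contains no leaf of $Y$.}
Then the tree $X$ is a component of $\Gamma_0-S$. At most $k$ edges of $\Gamma_0$ leave $X$, so at most $k-2$ of its vertices have degree three in $\Gamma_0$. If $X$ contained two feet, the closest two would be at distance at most $k-1$. Hence at most one leg meets $X$.

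Choose an edge $f\in S\cap\Gamma_0$ leaving $X$. Form $S'$ from $S$ by removing $f$ and including the leg at $X$, if there is one. Then $|S'|\le k$, and $S'$ has fewer edges in $\Gamma_0$. The graphs $\Gamma-S$ and $\Gamma-S'$ agree after $X$ is deleted, and in each of them $X$ is a tree attached by at most one edge. So their exteriors have the same fundamental group, which is free by induction.
\end{proof}

Large girth alone would not suffice. Replace each vertex of the Petersen graph by a 2-connected cubic graph of large girth with one vertex removed. The result has large girth and contains a subdivision of the Petersen graph that uses the fifteen original edges. In any embedding, two complementary 5-cycles of that Petersen graph have odd linking number \cite{S,RST}. Deleting the other five original edges separates them, so the freeness index is at most 4.

\section{From cubic graphs to all graphs}\label{general}

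We can now state the main theorem.

\begin{Thm}\label{main}
For every $k$ there is a $\kappa$ such that every connected, cyclically $\kappa$-edge-connected graph has a $k$-free embedding in $S^3$.
\end{Thm}

To {\em expand} a vertex of degree $d\ge4$ is to replace it by a tree on $d-2$ vertices and attach its $d$ half-edges so that all the new vertices have degree three. The places at which half-edges can be attached are the $d$ {\em slots} of the tree. An arbitrary expansion may create small cyclic cuts, so we need the following.

\begin{Prop}\label{expand}
For every $\kappa\ge2$ there is a $\kappa'$ with the following property. Let $\Gamma$ be connected and cyclically $\kappa'$-edge-connected, with minimum degree at least 3 and with two disjoint cycles. Then its vertices can be expanded to give a cyclically $\kappa$-edge-connected cubic graph.
\end{Prop}

\begin{proof}
Put $M=11^\kappa\kappa$ and $g=(\kappa+1)M$. Choose $d_0>3M$ large in terms of these, and then $\kappa'$ large in terms of $d_0$. Call a vertex {\em heavy} if its degree is at least $d_0$.

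First expand arbitrarily every vertex of degree at least four that is not heavy, obtaining $\Gamma_1$. Consider a cyclic cut of $\Gamma_1$ of size $c$. It splits at most $c$ of the new trees. Moving each of these to one side gives a cut of $\Gamma$ of size at most $cd_0$. If $cd_0<\kappa'$, one side of this cut induces a forest. That side together with the split vertices contains a cycle of $\Gamma$, and has degree sum at most $4cd_0$ by Lemma \ref{degree}(1). By Lemma \ref{degree}(2), we conclude in all cases that $c\ge\kappa'/(8d_0)$.

So, for large $\kappa'$, the graph $\Gamma_1$ has no cyclic cut of size at most $M$. By Lemma \ref{degree}(2) again, it also satisfies:
\begin{itemize}
\item[(A)] no cycle of length at most $g$ has all its vertices of degree three.
\end{itemize}

We now expand the heavy vertices one at a time, maintaining (A) and cyclic $\kappa$-edge-connectivity. When a vertex $v$ is replaced by a tree $\tau$, we also arrange that in the resulting graph:
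\begin{itemize}
\item[(B)] for every cut of size $c$, with $1\le c\le M$, one side contains fewer than $10c$ of the slots of $\tau$.
\end{itemize}
Here a slot lies on the side of the vertex of $\tau$ that carries it.

Let $v$ have degree $d\ge d_0$. Fix $\tau$, and match the half-edges at $v$ to the slots by a uniformly random bijection. Implied constants below depend only on $\kappa$.

\medskip
\noindent{\em Property (A) holds with probability bounded away from zero.}
A cycle violating (A) uses $2j$ of the half-edges, for some $1\le j\le g$. These half-edges are paired by short paths outside $\tau$ through vertices of degree three, and their slots are paired by short paths in $\tau$. A given half-edge or slot has $O(1)$ possible partners. So there are $O(d^{2j})$ such configurations, of which $O(d^{2j-1})$ involve a given half-edge or slot. Each has probability $O(d^{-2j})$. The probabilities of all these events sum to $O(1)$, and those of the neighbors of any one event sum to $O(1/d)$. The assertion follows from Lemma \ref{LLL}.

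\medskip
\noindent{\em Property (B) fails with probability $O(1/d)$.}
The graph before the expansion has no bridge, since by Lemma \ref{degree}(1) a bridge would give a cyclic cut. Split $v$ into $d$ leaves. Every component then contains at least two of them. Walking around a spanning tree of each component defines a permutation $\sigma$ of the half-edges without fixed points. It also gives paths from each half-edge $h$ to $\sigma(h)$, which together use each edge at most twice.

Given a cut of size $c$ after the expansion, let $Z$ be the set of half-edges whose slots lie on one side. At most $2c$ of these paths have their ends on different sides. So $Z$ is a union of whole cycles of $\sigma$ and at most $c$ intervals of other cycles.

Let $10c\le z\le d/2$, and put $N=\binom{\lfloor d/2\rfloor}{\lfloor z/2\rfloor}$. A set of this form with $z$ elements contains at most $z/2$ whole cycles, out of at most $d/2$. So there are $O(d^{2c+1}N)$ such sets. On the other hand,
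\[
\binom dz\ge N^2\qquad\text{and}\qquad N\ge\binom{\lfloor d/2\rfloor}{5c}.
\]
Hence a fixed set of $z$ slots is matched to a set of this form with probability $O(d^{1-3c})$. Only $O(d^c)$ sets of slots arise from cuts using at most $c$ edges of $\tau$. Summing $O(d^{1-2c})$ over $1\le c\le M$ proves the assertion.

\medskip
For large $d_0$ we can therefore choose the expansion to satisfy both (A) and (B). It remains to show that the new graph is cyclically $\kappa$-edge-connected.

Take a cut $(X,Y)$ of size less than $\kappa$. It splits fewer than $\kappa$ of the trees that have replaced heavy vertices. Undo the expansions of heavy vertices in reverse order. When we come to a split tree, first move its part with fewer slots to the other side. By (B), this multiplies the size of the cut by at most 11, so the size stays at most $M$ throughout. If the size before a move is $c$, the part moved is a subforest with fewer than $10c$ slots and at most $c$ edges to the rest of its tree. It therefore has at most $11c\le M$ vertices.

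We arrive at a cut $(X',Y')$ of $\Gamma_1$ of size at most $M$. One side, say $X'$, induces a forest. By Lemma \ref{degree}(1), it has at most $M$ vertices and contains no heavy vertex. So $X$ consists of $X'$ and the parts that were moved. Thus $|X|\le g$ and every vertex of $X$ has degree three. By (A), the cut $(X,Y)$ is not cyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\Gamma$ has two disjoint cycles. Repeatedly delete vertices of degree one and suppress vertices of degree two. This preserves the hypothesis, and a $k$-free embedding of the reduced graph gives one of $\Gamma$.

If the cyclic edge-connectivity is large enough, Proposition \ref{expand} expands the reduced graph to a cubic graph satisfying the hypothesis of Theorem \ref{cubic}. Take a $k$-free embedding of this cubic graph and contract the inserted trees.
\end{proof}

\section{Closing questions}\label{question}

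The Petersen graph has cyclic edge-connectivity 5 and freeness index 4 \cite{T}. For $n\ge6$, the graph $K_n$ has cyclic edge-connectivity $3n-9$ and freeness index $3n-10$. So the connectivity required in Theorem \ref{main} grows at least linearly with $k$. Our upper bounds are much larger, and these examples suggest a candidate for the truth.

\begin{Que}
Does every connected, cyclically $(k+1)$-edge-connected graph have a $k$-free embedding?
\end{Que}

Each upper bound on the index in this paper comes from a small cut that separates two linked cycles. Theorem \ref{main} treats the case in which no small cut separates two cycles at all. A positive answer to the next question would describe all graphs of large freeness index, in the spirit of \cite{RST}.

\begin{Que}
For each $k$, is there a $\kappa$ with the following property? If $\Gamma$ has an embedding in which any two cycles separated by a cut of size less than $\kappa$ have linking number zero, then $\Gamma$ has a $k$-free embedding.
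\end{Que}

\end{document}
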